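# Relaminarization and ultimate drag of the viscoelastic Kolmogorov flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the drag of the three-dimensional Kolmogorov flow of an Oldroyd-B fluid with stress diffusion. We prove that, as the polymer relaxation time grows, the mean throughput of every global smooth solution tends to that of the laminar flow of pure solvent. The forcing, the diffusivity and the concentration may have any fixed positive values. The Reynolds stress and the polymer shear stress both vanish in the limit. The conjectured maximum drag reduction plateau therefore does not exist for this model, and the drag coefficient is not a universal function of $Re/Re_c$.

---

A turbulent flow needs far more power than a laminar one to carry the same throughput. A trace of long flexible polymers can save much of the difference. In pipes the saving appears to level off at the maximum drag reduction asymptote [1], and it is natural to ask what limit the equations of motion impose.

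Boffetta, Celani and Mazzino [2] posed this question for the Kolmogorov flow, which has mean shear but no walls. Their simulated drag coefficients fell on one curve $f=\varphi(Re/Re_c)$, with $Re_c\propto(2/El+1/Sc)^{2/3}$, fitted above onset by $f=0.2\,(Re_c/Re)^2+0.02$. They conjectured that the constant term is an asymptote, independent of elasticity and diffusivity, at which the polymers carry the whole momentum flux.

Later analysis of this flow treated its stability and weakly nonlinear dynamics [3]. Experiments and simulations in pipes showed that polymers can relaminarize a flow over a range of parameters [4]. Rigorous results have remained limited: the energy method fails for Oldroyd-B fluids [5], and the recent dissipation bounds for Couette flow reach large Reynolds numbers only when elasticity is weak [6]. The strongly elastic regime is listed as open in Ref. [7].

In this Letter we determine the drag of the Kolmogorov flow in the limit of large elasticity, for all smooth solutions and with no closure assumption. We use the analogy between polymer stress and magnetic tension [8], together with the idea that a strong field removes variations along its own direction [9]. Here no field is imposed, so we must show that the flow builds one by itself.

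The model is that of Ref. [2]:

$$\partial_t u+u\cdot\nabla u=-\nabla p+\nu_0\Delta u+\frac{2\eta\nu_0}{\tau}\nabla\cdot\sigma+\mathbf F,\qquad \nabla\cdot u=0,\tag{1}$$

$$\partial_t\sigma+u\cdot\nabla\sigma=A\sigma+\sigma A^T-\frac2\tau(\sigma-1)+\kappa\Delta\sigma .\tag{2}$$

Here $A_{ij}=\partial_ju_i$ and $\mathbf F=F\cos(z/L)\,e_x$. The domain is a rectangular periodic box whose height is a multiple of $2\pi L$. Spatial integrals and $L^p$ norms $\|\cdot\|_p$ are normalized by the volume, and $\|\cdot\|=\|\cdot\|_2$. A bar denotes a spatial mean, and $\langle\cdot\rangle$ the upper limit of long-time averages.

Let $U$ be any limit point of the time averages of $U(t)=2\int u_x\cos(z/L)$. With $\nu=\nu_0(1+\eta)$, set $f=FL/U^2$, $Re=UL/\nu$, $El=\nu\tau/L^2$ and $Sc=\nu/\kappa$. The laminar solvent flow is $u_0=U_0\cos(z/L)e_x$, with $U_0=FL^2/\nu_0$.

**Theorem.** *Fix the box, $F,\nu_0,\kappa>0$, and an upper bound on $\eta$. For each $\varepsilon>0$ there is $\tau_0$ such that, for $\tau\ge\tau_0$ and $\eta>0$, every global smooth solution with positive definite $\sigma$ and zero total momentum satisfies*

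$$|U/U_0-1|\le\varepsilon,\qquad \langle\|\nabla(u-u_0)\|^2\rangle\le\varepsilon\,U_0^2/L^2.\tag{3}$$

Thus $f\to\nu_0^2/(FL^3)$ as $El\to\infty$. This value is arbitrarily small at strong forcing, which rules out a positive plateau. In the same limit $Re_c\propto Sc^{-2/3}$, while $f\,Re\to1/(1+\eta)$. Two flows with equal $Re/Re_c$ and $\eta$ but different $Sc$ then have different drag, so no single curve $\varphi$ exists. By (3) the Reynolds stress tends to zero, and the mean momentum budget shows that the polymer shear stress does too.

The proof has three parts. At most times the stress is a sum of squares of solenoidal fields plus a remainder of bounded energy. At those times the flow approaches a parallel state, whose excess drag is set by the cross-stream tension. Finally, that tension generates a large streamwise tension, which stabilizes the flow until long after the cross-stream tension has relaxed.

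We begin with the budgets. Put $L=1$, $\lambda=2/\tau$, $G=\eta\nu_0\lambda$, $M=G\sigma$ and $\mathcal L=\partial_t+u\cdot\nabla-\kappa\Delta$. We take $\lambda$ small. Constants never depend on $\lambda$ or on the solution. "Late" means after a time that may depend on both.

The energy $E=\frac12\|u\|^2+\frac12\operatorname{tr}\bar M$ obeys

$$\dot E=\int\mathbf F\cdot u-\nu_0\|\nabla u\|^2-\tfrac\lambda2\operatorname{tr}\bar M+\tfrac32\lambda G,\tag{4}$$

so $\lambda E\le C$ at late times. We also have the standard entropy identity [10]

$$\mathcal L\log\det M=\kappa|\nabla M|_M^2+\lambda G\operatorname{tr}M^{-1}-3\lambda,$$

where $|\nabla M|_M^2=\sum_j|M^{-1/2}\partial_jM\,M^{-1/2}|^2$. Since $E$ is bounded, $I=\int(\kappa|\nabla M|_M^2+\lambda G\operatorname{tr}M^{-1})$ satisfies $\langle I\rangle\le3\lambda$.

Let the matrix $B$ solve the induction equation $\mathcal LB=AB-\frac\lambda2B$ with $B(0)=1$. Its columns are solenoidal, and $\bar B=e^{-\lambda t/2}1$. In the equation for $H=B^TM^{-1}B$ the stretching terms cancel:

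$$\mathcal LH=-\mathcal D,\qquad \mathcal D=\lambda G\,B^TM^{-2}B+2\kappa\sum_jW_j^TM^{-1}W_j\ge0,\tag{5}$$

with $W_j=\partial_jB-\partial_jM\,M^{-1}B$. Hence $J=\bar H^{-1}$ increases in the order of symmetric matrices. Jensen's inequality gives $N:=e^{-\lambda t}J\le\bar M$. Define

$$\gamma=\tfrac{d}{dt}\log\det J=\operatorname{tr}(J\bar{\mathcal D}),\qquad D=e^{-\lambda t}\operatorname{tr}\dot J,\qquad \mathcal E=E-\tfrac12\operatorname{tr}N .$$

All three are nonnegative, and $\dot N_{zz}\le D$. The bound on $N$ gives $\langle\gamma\rangle\le3\lambda$. For $g_1=\gamma+I$ and $g_2=\nu_0\|\nabla u\|^2+D$, we therefore obtain from (4)

$$\langle g_1\rangle\le6\lambda,\qquad \dot{\mathcal E}+\tfrac12g_2\le C_0.\tag{6}$$

Call a time *good* if, on every interval containing it, $g_1$ has mean at most $\delta$ and $g_2$ has mean at most $\Lambda$. Here $\Lambda\gg C_0$ and $\lambda\ll\delta\ll1$. Good times form a closed set. By the Hardy–Littlewood maximal inequality, its complement has upper density at most $C(\lambda/\delta+1/\Lambda)$, with $C$ absolute up to the factor $C_0$.

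**Lemma 1.** *Given $\Lambda$, let $\delta$ be small and let $t_*$ be a late good time. There is a constant matrix $\hat H$ such that $B_*=B\hat H^{-1/2}=\bar B_*+b$ satisfies $R:=M-B_*B_*^T\ge0$ for $t\ge t_*$. The tensor $N_*=\bar B_*\bar B_*^T$ lies between $N/(1+C\delta)$ and $N$ at $t_*$, and*

$$\mathcal E\le\mathcal E_*:=E-\tfrac12\operatorname{tr}N_*=\tfrac12\big(\|u\|^2+\|b\|^2+\operatorname{tr}\bar R\big)\le C(1+t-t_*).$$

*The constants may depend on $\Lambda$.*

In terms of the columns $B^\alpha=\bar B^\alpha+b^\alpha$ of $B_*$, the equations become

$$\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu_0\Delta u+\textstyle\sum_\alpha B^\alpha\cdot\nabla b^\alpha+\nabla\cdot R+\mathbf F,\\
\mathcal Lb^\alpha&=B^\alpha\cdot\nabla u-\tfrac\lambda2b^\alpha,\\
\mathcal LR&=AR+RA^T+2\kappa\textstyle\sum_{\alpha,j}\partial_jb^\alpha\otimes\partial_jb^\alpha-\lambda R+\lambda G\,1 .
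\end{aligned}\tag{7}$$

The means $\bar B^\alpha\propto e^{-\lambda t/2}$ may be as large as $\lambda^{-1/2}$. They enter only through a skew-symmetric operator with constant coefficients.

*Proof.* We use Nash's estimate [11]. If $\mathcal L\phi=0$ and $t-s\ge1$, then

$$\|\phi(t)-\bar\phi\|_\infty\le Ce^{-c(t-s)}\|\phi(s)\|_1,\tag{8}$$

with constants independent of the smooth solenoidal field $u$. Apply (8) to Duhamel's formula for (5), discard the dissipation during the last unit of time, and integrate by parts in time. With $\bar H_*=\bar H(t_*)$, this gives the pointwise bound

$$H(t_*)\le\hat H:=\bar H_*+Ce^{-ct_*}\bar H(0)+C\int_0^{t_*}e^{-cr}\big[\bar H(t_*-r)-\bar H_*\big]dr .$$

The maximum principle preserves $H\le\hat H$ at later times. This inequality is equivalent to $R\ge0$.

Write $J_*=J(t_*)$. The eigenvalues of $J_*\bar H(t_*-r)$ are at least one, and their product is at most $e^{\delta r}$. So $\bar H(t_*-r)\le e^{\delta r}\bar H_*$, and $\hat H\le(1+C\delta)\bar H_*$ when $t_*$ is late. The same argument forward in time shows that $Y=1-B_*^TM^{-1}B_*$ satisfies

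$$0\le Y\le1,\qquad \operatorname{tr}\bar Y\le C\delta(1+t-t_*).\tag{9}$$

We also need a weighted bound. Put $\Xi=J_*-J(t_*-r)$. Then $e^{-\lambda t_*}\operatorname{tr}\Xi\le\Lambda r$, and

$$J_*[\bar H(t_*-r)-\bar H_*]J_*=\Xi+\Xi\bar H(t_*-r)\Xi\le e^{\delta r}\Xi .$$

Convexity of matrix inversion now gives, for $t_*\le t\le t_*+1$,

$$\operatorname{tr}(\bar B_*\bar Y\bar B_*^T)\le e^{-\lambda t}\operatorname{tr}(J-\hat H^{-1})\le e^{-\lambda t}\operatorname{tr}\big[J-J_*+J_*(\hat H-\bar H_*)J_*\big]\le C.\tag{10}$$

Let $m=1+\max\mathcal E_*$ on this unit interval, and let $\rho=1+\operatorname{tr}R/m$. Then $\bar\rho\le3$ and

$$\mathcal L\rho\ge-(2|A|+1)(\rho-1)+2\kappa|\nabla b|^2/m.\tag{11}$$

Following Moser, we integrate the resulting inequality for $\rho^p$, with $0<p<1$:

$$\iint\big(|\nabla\rho^{p/2}|^2+\rho^{p-1}|\nabla b|^2/m\big)\le C_p\Big[1+\iint(1+|A|)\rho^p\Big].\tag{12}$$

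The right side is bounded for $p=1/2$, so Sobolev's inequality bounds $\int\|\rho\|_{3/2}^{1/2}dt$. Since $\int\rho^{7/6}\le\|\rho\|_{3/2}^{1/2}\bar\rho^{2/3}$, the right side is bounded for $p=7/12$ as well. Sobolev's and Hölder's inequalities then give

$$\int\Theta^{7/12}dt\le C,\qquad \Theta=\|\rho\|_{7/4}+\|\nabla b\|_{21/13}^2/m.\tag{13}$$

The constant is polynomial in $\int\|\nabla u\|^2dt$.

Where $|Y|\le\frac12$ we have $R=B_*[(1-Y)^{-1}-1]B_*^T\le2B_*YB_*^T$. Therefore, everywhere,

$$\operatorname{tr}R\le4\operatorname{tr}(\bar B_*Y\bar B_*^T)+4|Y||b|^2+2|Y|\operatorname{tr}R .$$

By (9), (10) and the embedding $W^{1,21/13}\subset L^{7/2}$, we get $\bar\rho-1\le C/m+C\delta^{3/7}\Theta$. Since $\bar\rho\le3$, (13) yields

$$\omega_0:=\int(\bar\rho-1)\,dt\le C/m+C\delta^{1/4}.$$

Next integrate the inequality for $\log\rho$ up to a time in the second half of the interval at which $\bar\rho-1\le2\omega_0$. On the first half this gives $\iint|\nabla b|^2/\rho\le Cm\,\omega_0^{1/2}$. Moreover,

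$$\|b\|^2\le C\|\nabla b\|_{14/11}^2\le C\|\rho\|_{7/4}\int|\nabla b|^2/\rho .$$

By Chebyshev's inequality there is a time at which $\mathcal E_*\le C+Cm\,\omega_0^{1/2}$. By (4), $\mathcal E_*$ varies by at most $C$ on the interval. Hence $m\le C+Cm^{1/2}+C\delta^{1/8}m$, and $m\le C$ for small $\delta$. Finally, $\dot{\mathcal E}_*\le C_0$, and $\hat H\ge\bar H(t)$ gives $\mathcal E\le\mathcal E_*$. ∎

We next consider the parallel states of (7), allowing any finite number of fields and a remainder of either sign. Write $R=S+R'$ with $S=\bar R$, and $N_*=\sum\bar B^\alpha\otimes\bar B^\alpha$. Set

$$\mu=(N_*)_{zz}+S_{zz},\qquad U_\mu=\frac F{\nu_0+\mu/\kappa},\qquad \zeta=-\frac{U_\mu}\kappa\sin z,\qquad h=\frac{\mu U_\mu^2}\kappa .$$

The *laminar state* is

$$u=U_\mu\cos z\,e_x,\quad b^\alpha=\bar B^\alpha_z\zeta\,e_x,\quad R'_{xy}=S_{yz}\zeta,\quad R'_{xz}=S_{zz}\zeta,\quad R'_{xx}=r(z).\tag{14}$$

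The other independent components of $R'$ vanish, and $r$ is the mean-zero solution of

$$-\kappa r''=2\kappa(N_*)_{zz}\zeta'^2+2\kappa\zeta(S_{xz}+S_{zz}\zeta)-h.$$

For $\lambda=0$ this is an exact solution. It is steady except that $S_{xx}$ grows at the rate $h$. For small $S$ its size is $O(\varrho)$, with $\varrho=(1+\mu)^{-1/2}$.

Let $X$ be the deviation of $(u,b,R')$ from the laminar state with the current $\bar B$ and $S$. Let $[X]_j$ be its norm in $H^{s+j}\times H^{s+j}\times H^{s-1+j}$, with $s=3/5$. Let $\Gamma$ be the lattice of wavevectors, and put

$$q=\min\{k\cdot N_*k:\ k\in\Gamma,\ k_x\ne0,\ |k|\le K\}.$$

**Lemma 2.** *For each small $\varepsilon>0$ there are $K$ and $\delta'$ with the following property for small $\lambda$. Suppose that at a late time, taken as the origin,*

$$S=0,\qquad [X]_0\le\delta',\qquad \mu\ge\varepsilon/2,\qquad \mu+q\ge4K .$$

*Then $\bar M_{zz}<\varepsilon$ on $[t_1,t_1+\ell]$, where $t_1=\lambda^{-1}\log(8\mu(0)/\varepsilon)$ and $\ell=(3\lambda)^{-1}\log(1/\lambda)$.*

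*Proof.* Write $\perp$ for the indices $y,z$. Split $X$ into two parts:

- $X_1$ consists of the $x$-dependent part and the $x$-averages of $u_\perp$, $b_\perp$ and $R'_{\perp\perp}$.
- $X_2$ consists of the remaining $x$-averaged components.

Every term in the equation for $X_1$ contains a factor from $X_1$.

*Linear decay.* Work on a window of length $T_0$. Linearize with $\lambda=0$, frozen $\bar B$ and $S=ht\,e_x\otimes e_x$. Because the $\bar B$ terms are skew-symmetric, the parabolic energy and smoothing estimates are uniform in $\bar B$. We claim that $T_0$ and $K$ can be chosen so that, if $\mu+q\ge K$, the window contracts $X_1$ by a factor $1/4$, and also contracts $X_2$ by that factor when $X_1=0$.

The $x$-averaged equations are triangular in the order

$$R'_{\perp\perp},\quad (u_\perp,b_\perp),\quad R'_{x\perp},\quad (u_x,b_x),\quad R'_{xx}.$$

Each diagonal block is diffusion plus a skew-symmetric operator, so these components decay exponentially, uniformly in $\bar B$. For large $\mu$ the state (14) is small, and the $x$-dependent equations are a small perturbation of a system of the same kind.

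There remains the case of bounded $\mu$ and large $q$, which we treat by averaging fast waves [12]. Only the span of the three rows of $\bar B$ in the index $\alpha$ couples to the velocity. The orthogonal components obey the equation for $b_0$ below, so the number of fields is immaterial.

Fix $(k_x,k_y)$ with $k_x\neq0$. Write $k_x\bar B_x^\alpha+k_y\bar B_y^\alpha=\omega n^\alpha$ with $|n|=1$; then $\omega\to\infty$ as $K\to\infty$. Decompose the perturbation of $b^\alpha$ as $n^\alpha b_\parallel+b_0^\alpha$, with $\sum n^\alpha b_0^\alpha=0$. Let $w$ be the velocity perturbation, and put $w^\pm=w\pm b_\parallel$, $a=\sum n^\alpha\bar B_z^\alpha$ and $v=U_\mu\cos z$.

The variables $w^+$, $w^-$ and $(b_0,R')$ have fast frequencies $\omega$, $-\omega$ and $0$. The couplings between equal frequencies are

$$\begin{aligned}
\partial_tw^\pm+\mathsf P\big[(v\mp a\zeta)\partial_xw^\pm\mp a\,\partial_zw^\pm\big]&=\pm i\omega w^\pm+\tfrac12(\nu_0+\kappa)\Delta w^\pm,\\
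(\partial_t+v\partial_x-\kappa\Delta)b_0^\alpha&=v'b^\alpha_{0z}e_x,\\
(\partial_t+v\partial_x-\kappa\Delta)R'&=v'(e_x\otimes R'e_z+R'e_z\otimes e_x)+\text{terms linear in }b_0,
\end{aligned}\tag{15}$$

where $\mathsf P$ is the Leray projector. The shear production of $w^\pm$ has cancelled, so these waves lose energy. The other two equations are triangular. Thus solutions of (15) decay like $Ce^{-ct}$, with constants independent of $T_0$.

Take $T_0$ large, and suppose that the claim fails along a sequence $K\to\infty$. After the fast phases are removed, the Fourier coefficients of normalized solutions are equi-Lipschitz in time. They converge along a subsequence, and smoothing makes the convergence strong at time $T_0$. All couplings omitted from (15) have bounded coefficients and rapidly oscillating phases, so they vanish by the Riemann–Lebesgue lemma. The limit solves (15) with the fast phases removed, which contradicts its decay.

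*Nonlinear iteration.* The quadratic terms obey

$$[Q(X,X')]_{-1}\le C\big([X]_0[X']_1+[X]_1[X']_0\big).$$

Indeed, $H^{8/5}$ is a multiplier on $H^{3/5}$ and $H^{-2/5}$, and $H^{3/5}\cdot H^{-2/5}\subset H^{-7/5}$. The small entries of $S$, the relaxation terms, and the $O(\lambda^{1/2})$ change of $\bar B$ within a window are small linear perturbations.

At the end of each window, if $S_{xx}>0$, we add the constant field $\sqrt{S_{xx}}\,e_x$ to the list of fields and reset $S_{xx}$ to zero. This changes neither $M$, nor (14), nor the norm of $X$.

Except for the $xx$ entry, $\dot S+\lambda S-\lambda G\,1=O([X_1]_1)$. The relaxation and drift of (14) force only $X_2$, with size $O(\lambda\varrho+[X_1]_1)$. As long as $X$ and the initial $S$ of each window are small and $\mu+q\ge K$, the energy estimates give, at the start of window $j$,

$$[X_1]_0\le2^{-j}C\delta',\qquad [X_2]_0\le C\big(\delta'e^{-cj}+\lambda\varrho\big).$$

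It follows that all entries of $S$ other than $S_{xx}$ remain $O(\delta'+\lambda)$, and

$$\mu(t)=e^{-\lambda t}\big[\mu(0)+O(\delta')\big]+O(\lambda).\tag{16}$$

The $xx$ entry obeys $\dot S_{xx}+\lambda S_{xx}=h+\lambda G$, up to an error whose integral over window $j$ is $O(\delta'e^{-cj}+\lambda\varrho^2)$. Now $h\ge c\mu/(1+\mu)^2$, so $\lambda\varrho^2\ll h$ while $\mu\ge\lambda^{1/2}$. Hence $S_{xx}\ge-C\delta'$, and the added fields give

$$q(t)\ge e^{-\lambda t}q(0),\qquad q(t)\ge c\int_0^te^{-\lambda(t-t')}h\,dt'-C.\tag{17}$$

These estimates close the induction, for $\delta'\ll\varepsilon$ and small $\lambda$:

- For $t\le1/\lambda$, the initial margin keeps $\mu+q\ge K$.
- For $1/\lambda\le t\le t_1$, either $\mu\ge K$, or $h\ge c(\varepsilon,K)$ throughout the preceding time $1/\lambda$. In the second case $q\ge c/\lambda$.
- For $t_1\le t\le t_1+\ell$, we still have $q\ge c\lambda^{-2/3}-C\ge K$ and $\mu\ge c\varepsilon\lambda^{1/3}\ge\lambda^{1/2}$.

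On the last interval, $\bar M_{zz}=\mu+\|b_z\|^2<\varepsilon$ by (16). ∎

We now show that the flow approaches a laminar state after every good time.

**Lemma 3.** *Given $\varepsilon$ and $\Lambda$, there are $T$ and $\delta$ such that, for small $\lambda$, the following holds at every late good time $t_*$.*

*(a) If $N_{zz}(t_*)<\varepsilon$, the mean of $U(t)$ over $[t_*,t_*+T]$ is within $C\varepsilon$ of $U_0$, with $C$ independent of $\Lambda$.*

*(b) If $N_{zz}(t_*)\ge\varepsilon$, the hypotheses of Lemma 2 hold at some time in $[t_*+T,t_*+T+1]$, with $\mu\le N_{zz}(t_*)+C(T)$.*

*Proof.* Take any sequence of solutions and late good times with $\lambda,\delta\to0$. Shift $t_*$ to zero and use Lemma 1. We prove the conclusions along a subsequence, with $T$ depending only on $\varepsilon$ and $\Lambda$. The lemma then follows by contradiction.

On bounded time intervals, $u$ is bounded in $L^\infty L^2\cap L^2H^1$ and $b$ in $L^\infty L^2$. By (12), (13) and interpolation, $R$, $b$ and $\nabla b$ are bounded in space-time in $L^{7/6}$, $L^{5/2}$ and $L^{28/19}$ respectively.

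We may assume that the eigenvectors of $N_*(0)$ converge, and that its eigenvalues and $\mu=(N_*)_{zz}(0)$ converge in $[0,\infty]$. Let $\mathcal W$ be the span of the limiting eigenvectors with finite eigenvalues. We may also assume that, for each $k\in\Gamma$, the vector $\bar B_*^Tk$ either converges or tends to infinity. Call $k$ *slow* in the first case. The slow wavevectors form a group, with span $\mathcal V\subset\mathcal W$.

*(i) Directions of bounded tension.* Let $\xi$ be an eigenvector with bounded eigenvalue, so that $\xi\cdot M\xi$ is bounded in $L^1$. We have $R\le|Y|M$, and

$$|\nabla b^T\xi|\le(\xi\cdot M\xi)^{1/2}|M^{-1/2}\nabla B_*| .$$

By (5) and $|M^{-1/2}B_*|\le1$ in operator norm, $\|M^{-1/2}\nabla B_*\|^2\le Cg_1$, which tends to zero in $L^1_t$. With (9) and the integrability bounds, this gives

$$b^T\xi\to0\ \text{in }L^2,\qquad R\xi\to0\ \text{in }L^1,\qquad\text{for }\xi\in\mathcal W.\tag{18}$$

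*(ii) The slow equations.* For a mode that is not slow, write $\bar B_*^Tk=\omega n$ and $\hat b_\parallel=\hat b\,n$. Then

$$\partial_t\hat u=i\omega\hat b_\parallel+O(1),\qquad \partial_t\hat b_\parallel=i\omega\hat u+O(1).$$

Thus $\hat u\rightharpoonup0$. Also, the time derivative of $(\xi\cdot\hat u)^*(\xi\cdot\hat b_\parallel)$ is

$$i\omega\big(|\xi\cdot\hat u|^2-|\xi\cdot\hat b_\parallel|^2\big)+O(1).$$

By (18), $\xi\cdot\hat u\to0$ strongly in $L^2_t$ for $\xi\in\mathcal W$. Slow modes converge uniformly in time. Therefore $\xi\cdot u$ converges strongly in $L^2$ for $\xi\in\mathcal W$.

Denote the weak limits by $u$ and $b_\infty$, and the slow part of $b_\infty$ by $\beta$. For slow $k$, each flux in (7) is contracted with $k\in\mathcal W$, so we can pass to the limit:

$$\partial_tu+u\cdot\nabla u+\nabla p=\nu_0\Delta u+\sum_\alpha\partial_\alpha\beta^\alpha+\mathbf F_s,\qquad \mathcal L\beta^\alpha=\partial_\alpha u.\tag{19}$$

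Here $\partial_\alpha=\lim\bar B^\alpha\cdot\nabla$ on slow modes. The force is $\mathbf F_s=\mathbf F$ if $\mu<\infty$, and zero otherwise.

*(iii) Rigidity.* This step follows Furstenberg's principle that vanishing stretching forces an invariant structure; compare the Fisher information argument of Ref. [13]. Let $(\Phi,\mathsf A)$ be either $(M,A)$ or $(M^{-1},-A^T)$. In both cases $\mathcal L\Phi=\mathsf A\Phi+\Phi\mathsf A^T$, up to an error bounded by

$$C\big(\lambda+\lambda G\operatorname{tr}M^{-1}+\kappa|\nabla M|_M^2\big)\operatorname{tr}\Phi .$$

Also, $|\nabla\Phi|\le|\nabla M|_M\operatorname{tr}\Phi$. Since $I\to0$ in $L^1_t$, the gradients of $\tilde\Phi=\Phi/\operatorname{tr}\Phi$ and $\psi=\log\operatorname{tr}\Phi$ tend to zero in $L^2$. Up to errors that vanish in $L^1$,

$$\mathcal L\psi=2\,\mathsf A:\tilde\Phi,\qquad \mathcal L\tilde\Phi=\mathsf A\tilde\Phi+\tilde\Phi\mathsf A^T-2(\mathsf A:\tilde\Phi)\tilde\Phi .$$

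The matrix $\mathsf A$ has zero mean and is bounded in $L^2$, so the spatial means of the right sides tend to zero in $L^1_t$. Hence $\tilde\Phi$ tends to a constant matrix, and both left sides tend to zero as distributions.

The two limits $P,Q\ge0$ have trace one, their product is a multiple of the identity, and

$$AP+PA^T=0,\qquad A^TQ+QA=0 .$$

Mode by mode, these equations say that $Pk=0$ whenever $\hat u_k\ne0$, and that $Qu=0$. Either $P$ is invertible and $u=0$, or $PQ=0$. In the second case choose $e_1$ in the range of $P$ and $e_3$ in the range of $Q$. In both cases we get an orthonormal frame in which $\partial_{x_1}u=0$ and $u_3=0$.

*(iv) Decay of the slow flow.* If $\dim\mathcal V\le1$, advection vanishes in (19), and $u_z=0$ whenever $\mathbf F_s\ne0$.

If $\dim\mathcal V=2$, then $\mathcal W=\mathcal V$ and $P$ projects onto $\mathcal V^\perp$. The fields $\beta^\alpha$ are then parallel to $e_1$ and independent of $x_1$. If $\dim\mathcal V=3$, then $\beta=0$. In these two cases $u_2$ depends only on $x_3$ and $t$, the term $u\cdot\nabla u$ is solenoidal, and the pressure is constant. The component $u_2$ solves the heat equation with source $e_2\cdot\mathbf F_s$.

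If $\mathbf F_s\ne0$, equation (19) then requires $e_3\perp e_x$, $e_1\perp e_z$, and either $e_3=\pm e_z$ or $e_2\perp e_x$. The first alternative gives $u_z=0$. The second makes $u_z$ a multiple of $u_2$, which is then unforced and decays exponentially.

In every case (19) reduces to a linear parabolic system with smooth coefficients for $t>0$. Let $(u_\mu,\beta_\mu)$ be the limit of (14) with $S=0$; it is zero if $\mu=\infty$. In the energy balance of the deviation from this state, all production terms contain $u_z$. Consequently

$$\|u-u_\mu\|^2+\|\beta-\beta_\mu\|^2+\int_t^\infty\big(\|\nabla(u-u_\mu)\|^2+\|\nabla(\beta-\beta_\mu)\|^2\big)dt'\le Ce^{-ct}\tag{20}$$

for $t\ge1$, with constants depending only on $\Lambda$. This proves (a) for large $T$.

If $0<\mu<\infty$, then $\beta_\mu$ is nonzero and points along $e_x$. By (18) and (20), $\mathcal W\perp e_x$, and so $q\to\infty$. Thus $\mu+q\to\infty$ in case (b).

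*(v) Decay of the waves.* For a fixed unit vector $\xi$, the function $\rho_\xi=1+\operatorname{tr}R+\xi\cdot R\xi$ obeys $\mathcal L\rho_\xi\ge-C(1+|A|)\rho_\xi$. As in (12), $\rho_\xi^{1/2}$ is bounded in $L^{4/3}W^{1,4/3}$. Moreover,

$$\mathcal L\rho_\xi^{1/2}+C(1+|A|)\rho_\xi^{1/2}$$

is nonnegative with bounded integral, so $\partial_t\rho_\xi^{1/2}$ is bounded in $L^1H^{-3}$. Such a family is precompact in $L^1$ [14]. Hence $R$ converges almost everywhere and in $L^1$. The limit fields satisfy $AR=0$, because $Rk=0$ for slow $k$.

For a constant matrix $Z>0$ and a level $\chi$, put $\phi(x)=\chi\log(1+x/\chi)$. Concavity gives

$$\mathcal L\phi(Z:R)\ge\phi'\big[2Z:(AR)+2\kappa|Z^{1/2}\nabla b|^2-\lambda Z:R\big].$$

Since $\phi'R$ is bounded and converges almost everywhere, the first term on the right tends weakly to zero. Pass to the limit, and then let $\chi\to\infty$. We obtain

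$$\mathcal LR=2\kappa\sum_{\alpha,j}\partial_jb_\infty^\alpha\otimes\partial_jb_\infty^\alpha+\mathcal N,\qquad \mathcal N\ge0,\tag{21}$$

where $\mathcal N$ is a matrix-valued measure.

For $Z=1$ and each $\chi$, $\operatorname{tr}\mathcal N$ dominates $2\kappa$ times the $L^2$ defect in the weak convergence of $\sqrt{\phi'}\,\nabla b$. For large $\chi$, the factor $\sqrt{\phi'}$ changes $\nabla b$ by a uniformly small amount in $L^{6/5}$. The embedding $W^{1,6/5}\subset L^2$ and the $L^\infty L^2$ bound therefore give $\lim\|b-b_\infty\|^2\le C\int\operatorname{tr}\mathcal N$, as measures in time.

Let $u^{(n)},b^{(n)}$ denote the sequence, and let

$$\mathcal E_w=\tfrac12\lim\big(\|u^{(n)}-u\|^2+\|b^{(n)}-\beta\|^2\big),$$

with the limit taken weakly in time. Subtract the energy balance of (19) and half the integrated trace of (21) from the limiting balance of $\mathcal E_*$. The result is

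$$-\dot{\mathcal E}_w=\nu_0\lim\|\nabla(u^{(n)}-u)\|^2+\kappa\|\nabla(b_\infty-\beta)\|^2+\tfrac12\int\operatorname{tr}\mathcal N\ \ge\ c\,\mathcal E_w .$$

Thus $\mathcal E_w$, and the dissipation remaining after time $t$, are $O(e^{-ct})$. By (20) and (21), the source $\mathcal L[R-(r+ht)e_x\otimes e_x]$ has mass $O(e^{-ct})$ per unit time. Estimate (8) then shows that $R'$ approaches $r\,e_x\otimes e_x$ exponentially in $L^1$.

Far enough along the sequence, there is therefore a time in $[T,T+1]$ at which $(u,b,R')$ is within $Ce^{-cT}$ of the laminar state in $L^1$. By (13), this time can be chosen so that the norms in $H^1\times W^{1,21/13}\times L^{7/4}$ are at most polynomial in $T$. If $\mu<\infty$, (18) lets us also require $\bar R_{zz}\to0$.

Since $W^{1,21/13}\subset H^{9/14}$ and $L^{30/19}\subset H^{-2/5}$, interpolation makes the deviation smaller than $\delta'/2$ in the norm $[\cdot]_0$ when $T$ is large. Finally, add the columns of $\bar R^{1/2}$ as constant fields. This sets $S=0$, does not decrease $N_*$, and changes (14) by $o(1)$. This proves (b). ∎

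We can now prove the theorem. Take $\varepsilon$ small and $\Lambda=\varepsilon^{-2}$, and fix the constants of Lemmas 2 and 3. Let $\mathcal G$ be the set of late good times with $N_{zz}\ge\varepsilon$. We show that its upper density tends to zero with $\lambda$.

Consider a gap $\mathcal I$ between two late good times. Any interval witnessing that a point of $\mathcal I$ is not good lies inside $\mathcal I$. The maximal inequality, (6) and Lemma 1 give

$$|\mathcal I|\le\frac2\delta\int_{\mathcal I}g_1+\frac2\Lambda\int_{\mathcal I}g_2,\qquad \int_{\mathcal I}g_2\le C+2C_0|\mathcal I| .$$

Since $\Lambda\ge8C_0$, it follows that

$$\int_{\mathcal I}D\le C\Big(1+\int_{\mathcal I}g_1\Big).\tag{22}$$

Start from a point $\theta_1$ of $\mathcal G$. Given $\theta_i\in\mathcal G$, put $\mu_i=N_{zz}(\theta_i)$. By Lemmas 2 and 3, after a delay

$$s_i\le C\lambda^{-1}\log(C+C\mu_i)$$

there is a quiet interval of length $\ell$ on which $N_{zz}\le\bar M_{zz}<\varepsilon$. Let $\theta_{i+1}$ be the first point of $\mathcal G$ after that interval.

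Either $\mu_{i+1}=\varepsilon$, or $\theta_{i+1}$ ends a gap whose closure contains a time with $N_{zz}<\varepsilon$. These gaps are distinct. If $j$ of the $\theta_i$ precede a large time $t$, then $j\le1+t/\ell$, and (6), (22) and $\dot N_{zz}\le D$ give

$$\sum\mu_i\le C(j+\lambda t).$$

The delays cover $\mathcal G$ from $\theta_1$ onward. By concavity of the logarithm,

$$\frac1t\sum s_i\le\frac{Cj}{\lambda t}\log\Big(C+\frac{C\lambda t}j\Big)\le C\,\frac{\log\log(1/\lambda)}{\log(1/\lambda)}.\tag{23}$$

For small $\lambda$, Lemma 3(a) therefore applies outside a set of times of upper density $O(\varepsilon^2)$. By (6), $\langle U(t)^2\rangle$ is bounded, so the exceptional set contributes $O(\varepsilon)$ to the mean. This gives $|U-U_0|\le C\varepsilon$, with $C$ independent of $\varepsilon$.

Finally, (4) yields

$$\nu_0\langle\|\nabla(u-u_0)\|^2\rangle\le\tfrac12F\,(U_0-\inf U)+\tfrac32\lambda G,$$

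where the infimum is over the limit points. Renaming $\varepsilon$ proves (3). ∎

The result concerns a limit taken at fixed diffusivity. The Péclet number may be arbitrarily large, but $\kappa\tau/L^2=El/Sc$ must eventually be large too. The example reported in Ref. [2], with $El=0.019$ and $Sc=0.016$, has this ratio near one. The theorem thus refutes the extrapolation of those data, and does not conflict with the data themselves. It also shows that the diffusive term, introduced for numerical stability and known to affect simulations [15], is enough to decide the ultimate state.

Some questions remain. The compactness arguments give no explicit $\tau_0$, and the logarithms in (23) suggest that convergence may be slow. The theorem covers every global smooth solution, but does not assert that all three-dimensional solutions stay smooth. It says nothing about $\kappa=0$, or about $Re\to\infty$ for a fixed fluid. Any genuine maximum drag reduction asymptote for this flow must be sought in such limits.

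---

[1] P. S. Virk, AIChE J. **21**, 625 (1975).

[2] G. Boffetta, A. Celani, and A. Mazzino, arXiv:nlin/0309036; Phys. Rev. E **71**, 036307 (2005).

[3] G. Boffetta *et al.*, J. Fluid Mech. **523**, 161 (2005); A. Bistagnino *et al.*, J. Fluid Mech. **590**, 61 (2007); T. Lewy and R. R. Kerswell, arXiv:2410.07402.

[4] G. H. Choueiri, J. M. Lopez, and B. Hof, Phys. Rev. Lett. **120**, 124501 (2018); J. M. Lopez, G. H. Choueiri, and B. Hof, J. Fluid Mech. **874**, 699 (2019).

[5] C. R. Doering, B. Eckhardt, and J. Schumacher, J. Non-Newtonian Fluid Mech. **135**, 92 (2006). For global stability in a restricted parameter range, see J. Binns and A. Wynn, arXiv:2308.06001.

[6] H. G. Chen, S. I. Chernyshenko, and A. Wynn, J. Fluid Mech. **1038**, A29 (2026).

[7] D. Goluskin, arXiv:2612.47524. Refs. [6, 7] concern the model without stress diffusion.

[8] G. I. Ogilvie and M. R. E. Proctor, J. Fluid Mech. **476**, 389 (2003); A. Fouxon and V. Lebedev, Phys. Fluids **15**, 2060 (2003).

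[9] B. Gallet and C. R. Doering, J. Fluid Mech. **773**, 154 (2015).

[10] D. Hu and T. Lelièvre, Commun. Math. Sci. **5**, 909 (2007); J. W. Barrett and S. Boyaval, Math. Models Methods Appl. Sci. **21**, 1783 (2011).

[11] J. Nash, Amer. J. Math. **80**, 931 (1958). For drift-independent bounds on compact domains, see P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlatoš, Ann. of Math. **168**, 643 (2008).

[12] S. Schochet, J. Differential Equations **114**, 476 (1994).

[13] J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Invent. Math. **227**, 429 (2022).

[14] J. Simon, Ann. Mat. Pura Appl. **146**, 65 (1987), Corollary 4.

[15] A. Gupta and D. Vincenzi, J. Fluid Mech. **870**, 405 (2019).
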